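\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\title{Forest formulas for discrete Green's functions by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Zeng expressed the Moore--Penrose pseudoinverses of the combinatorial and normalized Laplacians of a strongly connected weighted digraph as sums over rooted spanning $2$-forests. We give a short, self-contained proof of both formulas. They are obtained by differentiating the Markov chain tree identity
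\[
\bt^*L=0
\]
along a rank-one change of the edge weights, where $L$ is the Laplacian and $\bt$ lists the total weights of the spanning trees with each root. The proof uses no determinants and no cancellation between different $2$-forests. The same derivative gives the forest formula for hitting times.
\end{abstract}

\section{Introduction}\label{intro}

Kirchhoff's matrix-tree theorem \cite{kirchhoff} relates the Laplacian of a graph to its spanning trees. The discrete Green's functions, studied by Chung and Yau \cite{chungyau}, are pseudoinverses of Laplacians, and they are related in a similar way to spanning forests with two components. Chung and Zeng \cite{chungzeng} made this precise for all strongly connected weighted digraphs. Their proof expands the pseudoinverse by Cramer's rule, evaluates the minors with the all minors matrix tree theorem \cite{chaiken}, and then determines the resulting signs. It also uses the Markov chain tree theorem \cite{leighton,ventcel}, which describes the left kernel of the Laplacian. We show that this last ingredient, together with the product rule, is enough.

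Forest formulas are known for other inverses of the Laplacian. Chebotarev and Agaev \cite{agaev} found one for the group inverse, starting from the all minors theorem. Khodabandehlou, Maes and Neto\v{c}n\'y \cite[Theorem IV.2]{kmn} verified the corresponding solution of the Poisson equation by exchanging edges so that forests cancel in pairs. Pitman and Tang \cite[Section 2]{pitman} had used such an exchange to treat the Green's function of a killed Markov chain. One can pass from these inverses to the Moore--Penrose inverse by identifying the two kernels and multiplying on both sides by orthogonal projections. The proof below needs neither a prior theorem on $2$-forests nor this conversion. The forest sum appears, in its final form, as the derivative of a tree sum.

The method has several precedents. The link between generalized inverses and perturbations of the stationary distribution goes back to Schweitzer \cite{schweitzer}. Tree and $2$-forest expressions for such perturbations are used in nonequilibrium response theory \cite{martins,owen}. Hitting times have been computed by applying the tree theorem to a modified chain; see \cite[Section 3]{pitman} and the treatment of Hill's procedure in \cite{nam}. Zernik \cite{zernik} proved the all minors theorem by comparing Taylor expansions. Our contribution is the choice of a perturbation for which the derivative of the tree weights is, up to scaling, a row of the Green's function.

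We consider two Green's functions, with notation explained in Section~\ref{pre}:
\begin{itemize}
\item $\mathbf{G}$, the Moore--Penrose inverse of the combinatorial Laplacian $L=D-A$;
\item $\mathcal{G}$, the Moore--Penrose inverse of the normalized Laplacian $\mathcal{L}=\Pi^{1/2}D^{-1}L\Pi^{-1/2}$.
\end{itemize}
The following statements are all from \cite{chungzeng}. In them, $\tau_w$ is the total weight of the spanning trees rooted at $w$, and $\mathbb{F}_2^*$ is the set of rooted spanning $2$-forests $T_1\cup T_2$. The root of $T_i$ is $r(T_i)$. Each sum counts a forest at most once, and the conditions under the sum specify which component is called $T_1$.

\begin{theorem}\label{main1}
Let $\Gamma$ be a strongly connected weighted digraph on $n$ vertices. For all vertices $u$ and $v$,
\[
\mathbf{G}(u,v)=\frac{1}{n\sum_w\tau_w^2}\Bigg(
\sum_{\substack{T_1\cup T_2\in\mathbb{F}_2^*\\ u\in T_1,\ r(T_1)=v}}\hspace{-.15in}|T_2|\,\tau_{r(T_2)}\,\omega(T_1\cup T_2)
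-\hspace{-.1in}\sum_{\substack{T_1\cup T_2\in\mathbb{F}_2^*\\ u\in T_2,\ r(T_1)=v}}\hspace{-.15in}|T_1|\,\tau_{r(T_2)}\,\omega(T_1\cup T_2)\Bigg).
\]
\end{theorem}

\begin{corollary}\label{trace1}
A connected simple graph with $n$ vertices and $\tau$ spanning trees has $\Tr(\mathbf{G})=|\mathbb{F}_2^*|/(n\tau)$.
\end{corollary}

\begin{theorem}\label{main2}
Let $\Gamma$ be a strongly connected weighted digraph with out-degrees $d_w$ and stationary distribution $\pi$. For all vertices $u$ and $v$,
\[
\mathcal{G}(u,v)=\frac{\sqrt{\pi_u\pi_v}}{\tau_v}\Bigg(
\sum_{\substack{T_1\cup T_2\in\mathbb{F}_2^*\\ u\in T_1,\ r(T_1)=v}}\hspace{-.15in}\pi(T_2)\,d_{r(T_2)}\,\omega(T_1\cup T_2)
-\hspace{-.1in}\sum_{\substack{T_1\cup T_2\in\mathbb{F}_2^*\\ u\in T_2,\ r(T_1)=v}}\hspace{-.15in}\pi(T_1)\,d_{r(T_2)}\,\omega(T_1\cup T_2)\Bigg).
\]
\end{theorem}

\begin{corollary}\label{trace2}
Under the hypotheses of Theorem~\ref{main2},
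\[
\Tr(\mathcal{G})=\frac{1}{\sum_w d_w\tau_w}\sum_{T_1\cup T_2\in\mathbb{F}_2^*}d_{r(T_1)}d_{r(T_2)}\,\omega(T_1\cup T_2).
\]
\end{corollary}

Section~\ref{pre} fixes the notation and proves the two standard facts that we need. Section~\ref{proofs} computes the derivative and deduces the statements above. Section~\ref{hitting} applies the same computation to random walks.

\section{Preliminaries}\label{pre}

Let $V$ be a set of $n$ vertices. Vectors are columns indexed by $V$, and $*$ denotes the transpose. The standard basis vectors are $e_v$, and $\one$ is the all-ones vector. For a vector $c$ and a set or tree $S$, we write $c(S)$ for the sum of $c_a$ over the vertices $a$ of $S$.

Since we will vary the weights, we begin with an \emph{arbitrary} real matrix $A=(\omega(b,a))_{b,a\in V}$. Negative entries and diagonal entries are allowed. Put $d=A\one$, $D=\operatorname{diag}(d)$ and $L=D-A$. Then $L\one=0$, and row $b$ of $L$ is
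\begin{equation}\label{row}
e_b^*L=\sum_a\omega(b,a)\,(e_b-e_a)^*.
\end{equation}

An edge is an ordered pair $(b,a)$, directed from $b$ to $a$. The weight $\omega(F)$ of a set $F$ of edges is the product of their weights. We call $F$ a \emph{rooted spanning forest} if at most one of its edges leaves each vertex and it has no directed cycle, where loops count as cycles. The vertices with no outgoing edge are its \emph{roots}. Each component is a tree whose edges point toward its root. A forest with one root is a rooted spanning tree, and the forests with two roots form $\mathbb{F}_2^*$. We set
\[
\tau_v=\sum_{T:\ r(T)=v}\omega(T),\qquad \bt=(\tau_v)_{v\in V},
\]
where $T$ runs over rooted spanning trees. Each $\tau_v$ is a polynomial in the entries of $A$.

A weighted digraph $\Gamma$ is the case in which $\omega$ is positive on the edges of $\Gamma$ and zero elsewhere. Forests not contained in $\Gamma$ then have weight zero. If $\Gamma$ is strongly connected, every vertex is the root of a spanning tree of $\Gamma$, so every $\tau_v$ is positive. If also $n\ge2$, as we assume whenever $D^{-1}$ appears, the random walk with transition matrix $P=D^{-1}A$ has a unique stationary distribution $\pi$. We write $\Pi=\operatorname{diag}(\pi)$.

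The first fact is the Markov chain tree theorem. We include the classical argument of Ventcel and Freidlin \cite{ventcel} (see also \cite[Section 3]{pitman}), which works for all real weights.

\begin{lemma}\label{tree}
For every real matrix $A$, we have $\bt^*L=0$.
\end{lemma}

\begin{proof}
Adding an edge $(b,a)$ to a spanning tree rooted at $b$ gives a digraph $U$ with exactly one edge leaving each vertex and exactly one directed cycle $C_U$, and $(b,a)$ lies on $C_U$. Conversely, deleting any edge $(b,a)$ of $C_U$ from such a digraph leaves a spanning tree rooted at $b$. By \eqref{row},
\[
\bt^*L=\sum_{b,a}\tau_b\,\omega(b,a)\,(e_b-e_a)^*=\sum_U\omega(U)\sum_{(b,a)\in C_U}(e_b-e_a)^*=0,
\]
because the sum around a cycle telescopes.
\end{proof}

For a strongly connected digraph the lemma says that $(D\bt)^*(I-P)=0$. Hence
\begin{equation}\label{pi}
\pi_v=\frac{d_v\tau_v}{Z},\qquad\text{where } Z=\bt^*d.
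\end{equation}

The second fact identifies a row of a pseudoinverse. The Moore--Penrose inverse $M^+$ of a real matrix $M$ is the unique matrix such that $M^+MM^+=M^+$ and such that $M^+M$ and $MM^+$ are the orthogonal projections onto $(\ker M)^\perp$ and $(\ker M^*)^\perp$, respectively.

\begin{lemma}\label{pinv}
Let $p$ be the orthogonal projection of $e_u$ onto $(\ker M)^\perp$. If $y^*M=p^*$ and $y\perp\ker M^*$, then $y^*$ is row $u$ of $M^+$.
\end{lemma}

\begin{proof}
We have $y^*=y^*MM^+=p^*M^+=e_u^*M^+MM^+=e_u^*M^+$.
\end{proof}

\section{Proof of main results}\label{proofs}

Both theorems come from the following derivative of Lemma~\ref{tree}.

\begin{lemma}\label{derivative}
Let $q,c\in\R^V$ with $c(V)=0$, and define $x\in\R^V$ by
\begin{equation}\label{x}
x_v=\sum_{\substack{T_1\cup T_2\in\mathbb{F}_2^*\\ r(T_1)=v}}c(T_1)\,q_{r(T_2)}\,\omega(T_1\cup T_2).
\end{equation}
Then $x^*L=(\bt^*q)\,c^*$ and $x^*q=0$.
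\end{lemma}

\begin{proof}
Let $\bt(t)$ be the vector of tree weights of $A+tqc^*$. Since $c(V)=0$, this matrix has the same row sums as $A$, so its Laplacian is $L-tqc^*$. Lemma~\ref{tree} gives
\begin{equation}\label{perturbed}
\bt(t)^*(L-tqc^*)=0\qquad\text{for all }t\in\R.
\end{equation}
A spanning tree rooted at $v$ with a marked edge $(b,a)$ corresponds, by deleting that edge, to a $2$-forest with $r(T_1)=v$ and $r(T_2)=b$ together with a vertex $a\in T_1$. This is a bijection, so the product rule gives
\[
\tau_v'(0)=\sum_{T:\ r(T)=v}\ \sum_{(b,a)\in T}q_b\,c_a\,\omega\big(T\setminus\{(b,a)\}\big)=x_v.
\]
Differentiating \eqref{perturbed} at $t=0$ now yields $x^*L=(\bt^*q)\,c^*$.

Finally, a $2$-forest occurs in $x^*q$ once for each of its roots. Its total contribution is
\[
\big(c(T_1)+c(T_2)\big)\,q_{r(T_1)}\,q_{r(T_2)}\,\omega(T_1\cup T_2)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
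Take $q=\bt$, which is nonzero. By Lemma~\ref{derivative}, the row space of $L$ contains every vector with sum zero. Since $L\one=0$ and $\bt^*L=0$, the rank of $L$ is $n-1$ and
\begin{equation}\label{kernels}
\ker L=\R\one,\qquad \ker L^*=\R\bt.
\end{equation}
Now take $c=e_u-\frac1n\one$, the projection of $e_u$ onto $\one^\perp$. The vector $y=x/(\bt^*\bt)$ satisfies $y^*L=c^*$ and $y\perp\bt$. By Lemma~\ref{pinv},
\[
\mathbf{G}(u,v)=\frac{x_v}{\sum_w\tau_w^2}.
\]
This is the stated formula, because in \eqref{x} we have $c(T_1)=|T_2|/n$ if $u\in T_1$, and $c(T_1)=-|T_1|/n$ if $u\in T_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By \eqref{pi} and \eqref{kernels}, the unit vector $s=(\sqrt{\pi_v})_{v\in V}$ spans both $\ker\mathcal{L}$ and $\ker\mathcal{L}^*$. Apply Lemma~\ref{derivative} with $q=d$ and $c=e_u-\pi$, and put $y=\frac{s_u}{Z}\,\Pi^{-1/2}Dx$. Then
\[
y^*\mathcal{L}=\frac{s_u}{Z}\,x^*L\,\Pi^{-1/2}=s_u\,c^*\Pi^{-1/2}=(e_u-s_us)^*,
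\qquad
y^*s=\frac{s_u}{Z}\,x^*d=0.
\]
The vector $e_u-s_us$ is the projection of $e_u$ onto $s^\perp$, so Lemma~\ref{pinv} and \eqref{pi} give
\[
\mathcal{G}(u,v)=y_v=\frac{\sqrt{\pi_u\pi_v}}{\tau_v}\,x_v.
\]
Here $c(T_1)=\pi(T_2)$ if $u\in T_1$, and $c(T_1)=-\pi(T_1)$ if $u\in T_2$, which completes the proof.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main1} used the hypotheses on $\Gamma$ only to ensure that $\bt\ne0$. The formula therefore holds for arbitrary real weights whenever its denominator is nonzero. For positive edge weights, it suffices that some vertex can be reached from all the others.
\end{remark}

\begin{proof}[Proof of Corollaries~\ref{trace1} and~\ref{trace2}]
For $u=v$, the second sum in each theorem is empty. When we sum over $v$, every rooted $2$-forest occurs once for each of its roots. In a simple graph, viewed as a symmetric digraph with unit weights, every $\tau_w$ equals $\tau$. Each forest then contributes $(|T_1|+|T_2|)\tau/(n^2\tau^2)=1/(n\tau)$ to $\Tr(\mathbf{G})$. For $\Tr(\mathcal{G})$, we use $\pi_v/\tau_v=d_v/Z$ and $\pi(T_1)+\pi(T_2)=1$ to see that each forest contributes $d_{r(T_1)}d_{r(T_2)}\,\omega(T_1\cup T_2)/Z$.
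\end{proof}

\begin{example}
Let $V=\{1,2,3,4\}$, with edges $(1,3)$, $(2,1)$, $(3,2)$, $(3,4)$, $(4,2)$ of weight one. Then $\bt=(2,2,1,1)^*$, and the digraph contains nine rooted spanning $2$-forests. With $q=\bt$ and $c=\frac14(3,-1,-1,-1)^*$, formula \eqref{x} gives $x=\frac14(16,-14,3,-7)^*$. One checks directly that $x^*L=10\,c^*$ and $x^*\bt=0$. The first row of $\mathbf{G}$ is thus $\frac1{40}(16,-14,3,-7)$. Its second entry, $-\frac7{20}$, agrees with the value computed for this digraph in \cite[Section 3]{chungzeng}.
\end{example}

\section{Forest formula for hitting times}\label{hitting}

Let $H(u,v)$ be the expected number of steps that the random walk takes to reach $v$ from $u$, with $H(v,v)=0$. The next formula is due to Chebotarev \cite{chebotarev}. Chung and Zeng derive it from Theorem~\ref{main2} and an identity relating $H$ to $\mathcal{G}$, and they base their results on random walks on it. It also follows directly from Lemma~\ref{derivative}.

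\begin{theorem}
For vertices $u$ and $v$ of a strongly connected weighted digraph,
\[
H(u,v)=\frac1{\tau_v}\sum_{\substack{T_1\cup T_2\in\mathbb{F}_2^*\\ u\in T_2,\ r(T_1)=v}}d_{r(T_2)}\,\omega(T_1\cup T_2).
\]
\end{theorem}

\begin{proof}
Put $h_w=H(w,v)$. Conditioning on the first step gives $(Lh)_w=d_w$ for $w\ne v$. The relation $\bt^*Lh=0$ determines the remaining entry, so $Lh=d-(Z/\tau_v)e_v$. Apply Lemma~\ref{derivative} with $q=d$ and $c=e_v-e_u$. Then $x_v$ is the sum in the statement, and
\[
-Z\,H(u,v)=Z\,c^*h=x^*Lh=x^*d-\frac{Z}{\tau_v}\,x_v=-\frac{Z}{\tau_v}\,x_v.\qedhere
\]
\end{proof}

\end{document}
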